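\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\AH}{{\mathfrak A}_{H}}
\newcommand{\OO}{{\mathfrak O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}

\title[Generators for commutative Hopf-Galois structures]{Free generators for commutative Hopf-Galois structures on tame extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Truman's theorem that each fractional ideal in a tame Galois extension of $p$-adic fields is free over its associated order in any commutative Hopf-Galois structure. A free generator is constructed as the product of an element of a subfield of degree prime to $p$ and an integer of trace one in an unramified subfield. The same argument applies to all tame non-normal extensions of $p$-adic fields, and recovers Truman's local freeness theorem for tame abelian extensions of number fields.
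\end{abstract}

\maketitle

\section{Introduction} \label{section_introduction}

Hopf-Galois module theory asks for normal integral bases when a Hopf algebra acts in place of a Galois group. If $H$ gives a Hopf-Galois structure on a finite extension $L/K$ of $p$-adic fields, then a fractional ideal $\B$ of $L$ is a module over its associated order
\[ \AH(\B) = \{ h \in H \mid h \cdot \B \subseteq \B \}, \]
and the problem is to decide whether this module is free. The model for a positive answer is Noether's theorem: if $L/K$ is Galois with group $G$ and is tame (that is, its ramification index is prime to $p$), then $\OO_{L}$ is free over $\OO_{K}[G]$. Background on the subject can be found in \cite{Childs}.

For other Hopf-Galois structures, Truman showed that $\OO_{L}$ is free over its associated order when $L/K$ is unramified, and also when $H$ is commutative and $p \nmid [L:K]$ \cite[Theorems 3.4 and 4.4]{Truman_Towards}. He later proved that if $L/K$ is tame and Galois and $H$ is commutative, then every fractional ideal is free over its associated order \cite[Theorem 4.6]{Truman_Commutative}. That proof uses the theory of clean orders to reduce freeness to projectivity, passes to the inertia field by integral descent, and obtains projectivity there by averaging a splitting. The averaging requires inertia to act trivially on the $p$-part of the group underlying $H$, and this is deduced from the Schur-Zassenhaus theorem and the theory of induced Hopf-Galois structures \cite{CRV}.

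Here we prove the same theorem (Theorem \ref{thm_main}) by constructing a generator, which makes all of these steps unnecessary. The Hopf-Galois structure writes $L$ as the compositum of a field $F$ of degree prime to $p$ and a field $U$ of $p$-power degree, and tameness forces $U/K$ to be unramified. The ideal $\B \cap F$ has a generator $x$ because a product of principal ideal domains acts on it. Any integer $y$ of trace one generates $\OO_{U}$, by a congruence modulo $p$. The product $xy$ then generates $\B$. Beyond the Greither-Pareigis description of $H$, we need only Galois descent for vector spaces and textbook facts about rings of integers.

Several ingredients have appeared before. The splitting of the underlying group at $p$, the field $F$, and the use of an element of trace one all occur in \cite{Truman_Commutative}, and our treatment of $F$ is the maximal order argument of \cite[\S 4]{Truman_Towards}. The trace criterion for normal bases of $p$-extensions is classical; see \cite{ChildsOrzech}, and \cite[\S 14]{Childs} for the version for local Hopf algebras due to Childs and Hurley. Multiplying generators of the rings of integers of arithmetically disjoint fields is a device of Byott and Lettl \cite[Lemma 6 and, in the form relevant here, Lemma 5]{ByottLettl}. It was carried over to induced Hopf-Galois structures by Gil-Mu\~noz and Rio \cite[Theorem 1.5]{GilMunozRio}, and extended further in \cite{Truman_Semidirect}. Our contribution is to observe that elementary forms of these ideas, proved in full below, suffice for the whole theorem.

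Section \ref{section_subfields} introduces $F$ and $U$, and section \ref{section_generator} constructs the generator. The main theorem follows in section \ref{section_local}. Normality of $L/K$ plays no part, so we obtain at the same time \cite[Theorem 5.3]{Truman_Commutative} without its hypothesis that $L/K$ is almost classically Galois. In section \ref{section_global} we read off the result for number fields \cite[Theorem 6.2]{Truman_Commutative}.

\section{Greither-Pareigis theory and two subfields} \label{section_subfields}

Let $L/K$ be a finite extension of fields of characteristic zero, with Galois closure $E$. Put $G = \Gal(E/K)$ and $X = G/\Gal(E/L)$, and write $\overline{1}$ for the trivial coset. (If $L/K$ is Galois then $E=L$ and $X=G$.) By \cite{GreitherPareigis}, or \cite[Theorem 6.8]{Childs}, each Hopf-Galois structure on $L/K$ comes from a regular subgroup $N$ of $\Perm(X)$ normalized by the left translations by $G$. Its Hopf algebra is $H = E[N]^{G}$, where $G$ acts naturally on $E$ and by conjugation on $N$, and its action is
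\begin{equation} \label{eqn_action}
\Big( \sum_{\eta \in N} c_{\eta} \eta \Big) \cdot w = \sum_{\eta \in N} c_{\eta}\, \eta^{-1}(\overline{1})[w] \qquad (w \in L).
\end{equation}

As usual, we view this action inside the $E$-algebra $M = \Map(X,E)$, with pointwise operations. The group $N$ acts on $M$ by $E$-algebra automorphisms, and $G$ acts semilinearly:
\[ (\eta \cdot f)(\xi) = f(\eta^{-1}(\xi)), \qquad (gf)(\xi) = g\big(f(g^{-1}\xi)\big). \]
These formulae give $g(z \cdot f) = g(z) \cdot gf$ for $z \in E[N]$. We identify $L$ with $M^{G}$, letting $w \in L$ correspond to the function $g\overline{1} \mapsto g(w)$. Then \eqref{eqn_action} is the restriction to $H$ and $L$ of the action of $E[N]$ on $M$.

By \emph{Galois descent} we mean the fact that $E \otimes_{K} V^{G} \to V$ is an isomorphism for every $E$-vector space $V$ with a semilinear action of $G$ \cite[Lemma 2.3.8]{GilleSzamuely}. For instance, $E \otimes_{K} H = E[N]$, so $\dim_{K} H = |N| = [L:K]$, and $H$ is commutative exactly when $N$ is abelian.

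From now on let $H$ be commutative. Fix a prime number $p$ and write $N = S \times T$, where $T$ is a $p$-group and $p \nmid |S|$. Both factors are characteristic in $N$, hence $G$-stable. The fixed algebras $M^{S}$ and $M^{T}$ are therefore stable under $G$, as well as under $N$. Define
\[ F = (M^{T})^{G}, \qquad U = (M^{S})^{G}. \]
These are $K$-subalgebras of $L$, hence fields, and they are stable under $H$.

The points $\tau(\overline{1})$, for $\tau \in T$, are a set of representatives for the $S$-orbits on $X$. Hence the resolvend map
\begin{equation} \label{eqn_resolvend}
r : M^{S} \longrightarrow E[T], \qquad r(f) = \sum_{\tau \in T} f(\tau(\overline{1}))\, \tau
\end{equation}
is bijective, and reindexing the sum shows that it is $E[T]$-linear. In the same way $M^{T} \cong E[S]$ as $E[S]$-modules. Galois descent now gives
\begin{equation} \label{eqn_descent}
E \otimes_{K} F = M^{T}, \qquad E \otimes_{K} U = M^{S}, \qquad [F:K] = |S|, \qquad [U:K] = |T|.
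\end{equation}

\section{The construction of a generator} \label{section_generator}

Keep the notation of section \ref{section_subfields}, and suppose that $K$ is the field of fractions of a discrete valuation ring $\OO_{K}$ with finite residue field of characteristic $p$. For the main theorem $K$ may be taken to be a $p$-adic field; we omit completeness only for the sake of section \ref{section_global}. For a finite extension $K'/K$, let $\OO_{K'}$ be the integral closure of $\OO_{K}$ in $K'$. This ring is finite and free over $\OO_{K}$, and it is a principal ideal domain, being a Dedekind domain with finitely many primes.

For $P \in \{N,S,T\}$ write $\Lambda_{P} = \OO_{E}[P]^{G}$. Let $\B = \B' \cap L$, where $\B'$ is an ambiguous (that is, $G$-stable) fractional ideal of $E$. Equation \eqref{eqn_action} shows that $\Lambda_{N} \cdot \B \subseteq \B' \cap L = \B$. The aim of this section is the following criterion.

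\begin{thm} \label{thm_criterion}
If $U/K$ is unramified, then $\B$ is a free $\Lambda_{N}$-module of rank one, and $\AH(\B) = \Lambda_{N}$.
\end{thm}

We treat the two subfields in turn, beginning with $F$ and its fractional ideal $\bb = \B \cap F$, which is a $\Lambda_{S}$-module.

\begin{prop} \label{prop_F}
There exists $x \in \bb$ such that $\bb = \Lambda_{S} \cdot x$.
\end{prop}
\begin{proof}
The commutative algebra $E[S]$ has no nonzero nilpotents, so its subalgebra $E[S]^{G}$ is a product of fields $K_{1} \times \cdots \times K_{m}$. Accordingly $F = F_{1} \oplus \cdots \oplus F_{m}$, with $F_{i}$ a vector space over $K_{i}$. Since $F$ spans $M^{T} \cong E[S]$ over $E$, the action of $E[S]^{G}$ on $F$ is faithful, so no $F_{i}$ is zero. As $\dim_{K} E[S]^{G} = |S| = \dim_{K} F$, each $F_{i}$ is one-dimensional over $K_{i}$.

If $z = \sum_{\sigma} c_{\sigma} \sigma \in E[S]^{G}$ is integral over $\OO_{K}$, then so is
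\[ c_{\sigma} = |S|^{-1} \sum_{\chi} \chi(z) \chi(\sigma)^{-1}, \]
because $p \nmid |S|$; here $\chi$ runs over the characters of $S$ with values in an algebraic closure of $E$. Thus $\Lambda_{S}$ contains $\OO_{K_{1}} \times \cdots \times \OO_{K_{m}}$. It follows that $\bb = \bigoplus_{i} \bb_{i}$, where $\bb_{i}$ is a finitely generated $\OO_{K_{i}}$-submodule of the line $F_{i}$. Since $\OO_{K_{i}}$ is a principal ideal domain, $\bb_{i} = \OO_{K_{i}} \cdot x_{i}$ for some $x_{i}$. Take $x = x_{1} + \cdots + x_{m}$.
\end{proof}

In $U$, a generator can be recognized from its trace.

\begin{prop} \label{prop_U}
If $y \in \OO_{U}$ and $\Tr_{U/K}(y) = 1$, then every $u \in \OO_{U}$ has the form $t \cdot y$ with $t \in \Lambda_{T}$.
\end{prop}
\begin{proof}
The coefficients of $r(y)$ and $r(u)$ are conjugates of $y$ and $u$, so both resolvends lie in $\OO_{E}[T]$. Write $r(y) = \sum_{\tau} c_{\tau} \tau$. The characteristic functions of the $S$-orbits form a basis of $E \otimes_{K} U = M^{S}$ in which multiplication by $y$ is diagonal with entries $c_{\tau}$, so $\sum_{\tau} c_{\tau} = \Tr_{U/K}(y) = 1$. As $q = |T|$ is a power of $p$, we have
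\[ r(y)^{q} \equiv \sum_{\tau} c_{\tau}^{q} \tau^{q} = \sum_{\tau} c_{\tau}^{q} \equiv \Big( \sum_{\tau} c_{\tau} \Big)^{q} = 1 \pmod{p\OO_{E}[T]}. \]
The ring $\OO_{E}[T]$ is finite over $\OO_{K}$, so all its maximal ideals contain $p$. Therefore $r(y)$ is a unit of $\OO_{E}[T]$.

By \eqref{eqn_resolvend}, the equation $t \cdot y = u$ is equivalent to $t\, r(y) = r(u)$. It thus has a unique solution $t \in E[T]$, namely $r(u) r(y)^{-1} \in \OO_{E}[T]$. Since $y$ and $u$ lie in $M^{G}$, the element $g(t)$ is also a solution for each $g \in G$. Hence $g(t) = t$, and $t \in \Lambda_{T}$.
\end{proof}

It remains to multiply the two generators.

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Let $(u_{i})$ be an $\OO_{K}$-basis of $\OO_{U}$, and $(u_{i}^{*})$ the dual basis for the trace form of $U/K$. An unramified extension has unit discriminant, so each $u_{i}^{*}$ lies in $\OO_{U}$. Choose $x$ as in Proposition \ref{prop_F}, and choose any $y \in \OO_{U}$ of trace one, for instance $u_{1} u_{1}^{*}$. We show that $xy$ is a free generator of $\B$.

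By \eqref{eqn_descent} the degrees of $F$ and $U$ are coprime and have product $[L:K]$. Hence $L = F \otimes_{K} U$, and $(u_{i})$, $(u_{i}^{*})$ are dual bases for $L/F$ too. For $w \in \B$ we therefore have
\[ w = \sum_{i} \Tr_{L/F}(w u_{i}^{*})\, u_{i}. \]
Each trace here is a sum of conjugates of an element of $\B'$, so it lies in $\B' \cap F = \bb$. Thus $\B$ is generated as a group by the products $bu$ with $b \in \bb$ and $u \in \OO_{U}$.

Given such a product, use Propositions \ref{prop_F} and \ref{prop_U} to write $b = s \cdot x$ and $u = t \cdot y$, with $s \in \Lambda_{S}$ and $t \in \Lambda_{T}$. The group $N$ acts on $M$ by algebra automorphisms, $T$ fixes $x$, and $S$ fixes $u$. Consequently
\[ (st) \cdot (xy) = s \cdot \big( x\, (t \cdot y) \big) = s \cdot (xu) = (s \cdot x)\, u = bu. \]
This proves that $\B \subseteq \Lambda_{N} \cdot (xy)$, and equality holds because $xy \in \B$.

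In particular the $K$-linear map $H \to L$, $h \mapsto h \cdot (xy)$, is surjective, and hence bijective by comparison of dimensions. So $xy$ generates $\B$ freely, and $h \cdot (xy) \in \B$ only if $h \in \Lambda_{N}$, which gives $\AH(\B) = \Lambda_{N}$.
\end{proof}

\section{Tame extensions of $p$-adic fields} \label{section_local}

Tameness now enters, for the only time in the proof. The case $E = L$ of the following statement is \cite[Theorem 4.6]{Truman_Commutative}.

\begin{thm} \label{thm_main}
Suppose that the commutative Hopf algebra $H = E[N]^{G}$ gives a Hopf-Galois structure on a tame extension $L/K$ of $p$-adic fields, not necessarily normal. Then every fractional ideal $\B$ of $L$ is free of rank one over $\OO_{E}[N]^{G}$, and this is its associated order in $H$.
\end{thm}
\begin{proof}
The ramification index of $U/K$ divides $[U:K] = |T|$, which is a power of $p$. It also divides the ramification index of $L/K$, which is prime to $p$. So $U/K$ is unramified. The ideal $\B' = \B\OO_{E}$ is a power of the maximal ideal of $\OO_{E}$, hence ambiguous, and $\B' \cap L = \B$. Theorem \ref{thm_criterion} applies.
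\end{proof}

The generator is easy to write down in practice.

\begin{example}
Let $K = \Q_{2}$ and $L = K(a,\zeta)$, where $a^{3} = 2$ and $\zeta^{2} + \zeta + 1 = 0$. Let $\sigma \in G$ fix $\zeta$ and send $a$ to $\zeta a$, and let $\tau \in G$ fix $a$ and invert $\zeta$. With $\lambda$ and $\rho$ denoting the left and right regular representations of $G$, the groups $S = \langle \lambda(\sigma) \rangle$ and $T = \langle \rho(\tau) \rangle$ give a commutative Hopf-Galois structure for which $F = K(a)$ and $U = K(\zeta)$. The three primitive idempotents of $L[S]$ are fixed by $G$, and they project $F$ onto the lines $K$, $Ka$ and $Ka^{2}$. For $\B = a^{k}\OO_{L}$ we may therefore take $x = a^{k}(1 + a + a^{2})$ and $y = -\zeta$. Thus $\zeta a^{k}(1 + a + a^{2})$ freely generates $\B$ over $\OO_{L}[N]^{G}$.
\end{example}

\section{Tame abelian extensions of number fields} \label{section_global}

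Because Theorem \ref{thm_criterion} does not assume completeness, it also yields \cite[Theorem 6.2]{Truman_Commutative}. In this section $\OO_{K}$ and $\OO_{L}$ denote rings of algebraic integers.

\begin{thm} \label{thm_global}
Suppose that the commutative Hopf algebra $H = L[N]^{G}$ gives a Hopf-Galois structure on a tame abelian extension $L/K$ of number fields. Then every ambiguous fractional ideal $\B$ of $L$ is locally free over $\OO_{L}[N]^{G}$.
\end{thm}
\begin{proof}
Fix a prime $\p$ of $\OO_{K}$, and form $U$ with respect to its residue characteristic $p$. Since $G$ is abelian, $U/K$ is Galois, so the ramification index of $\p$ in $U$ divides the $p$-power $[U:K]$. By tameness it equals $1$. Now apply Theorem \ref{thm_criterion} over the localization of $\OO_{K}$ at $\p$. Localization commutes with integral closure and with taking $G$-invariants, so $\B$ becomes free of rank one over $\OO_{L}[N]^{G}$ after localizing at $\p$, and hence also after completing at $\p$.
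\end{proof}

\end{document}
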